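\documentclass[letterpaper,11pt,oneside]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\aM}{\alpha_M}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
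\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\V}{\mathsf{V}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A maximum principle for expansive half-spaces]
  {A maximum principle for expansive half-spaces
   of algebraic $\mathbb Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
   Einsiedler, Lind, Miles, and Ward determined the half-spaces along
   which an algebraic $\zd$-action is expansive: the dual module must
   be Noetherian over the ring of the half-space, and the outward
   normal ray must miss the logarithmic image of an algebraic variety.
   We give a short elementary proof of their theorem. The main step is
   a maximum principle with a Gaussian weight, and neither Banach
   algebra theory nor prime filtrations are needed.

   The same step works for every closed convex cone. It therefore also
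   gives Schmidt's criterion for expansiveness and the description of
   the expansive subspaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A $\zd$-action on a compact metric space is \textit{expansive} if the
orbits of any two distinct points move apart, somewhere, by a fixed
amount. Boyle and Lind \cite{BL} asked where in the acting group this
separation can be seen. They call a subset of $\RR^d$ expansive if the
lattice points within a bounded distance of it already suffice. The
expansive half-spaces turn out to determine the expansive proper
subspaces of every dimension \cite[\S2]{ELMW}.

An \textit{algebraic} $\zd$-action, one by automorphisms of a compact
abelian group, is encoded by a module over a ring of Laurent
polynomials. Schmidt \cite[Theorem~6.5]{Sch} showed how to read
expansiveness from this module. The main theorem of Einsiedler, Lind,
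Miles, and Ward \cite[Theorem~4.9]{ELMW} does the same for expansiveness
along a half-space $H$. There are exactly two obstructions. The module
may fail to be Noetherian over the polynomials supported in $H$, or the
outward normal ray of $H$ may meet the logarithmic image of the variety
of an associated prime. Our purpose is to give a simpler proof of this
theorem.

The difficult half is to show that there is no other obstruction. In
\cite{ELMW} this is done first for cyclic modules. A point that is
small on $H$ is lifted to a bounded sequence, the shifts on a space of
such sequences generate a commutative Banach algebra, and a complex
homomorphism of that algebra is shown to come from a point of the
variety. General modules are then reached through a prime filtration
and a lemma on group extensions.

We replace all of these steps by one estimate, which applies directly to
any Noetherian module. Take a nonzero point that is small on $H$,
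multiply its size by a slowly decaying Gaussian in the distance to $H$,
and go to a place where the product is nearly largest. Around that place
the point is dominated by an exponential whose slope lies on the normal
ray. In the limit, no relation in the module can have a strongly dominant
constant term when weighted by that exponential. A few lines of Fourier
series show that such a relation exists for every slope outside the
logarithmic image of the variety, and this finishes the argument.

The easy half of our proof is a condensed form of that in \cite{ELMW}.
Relations with a dominant term, called \textit{lopsided}, are also not
new: see Purbhoo \cite{Pur} for amoebas, and \cite{CL,GSV} for
expansiveness of a whole group action. Quadratic penalties are a standard
device in the theory of viscosity solutions \cite{CIL}. What appears to
be new is their combination in Proposition~\ref{prop:maximum}. Among
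related results, Miles \cite{Mil} treats actions of countable abelian
groups without filtrations but with the Gelfand transform, and
Donoso-Echenique \cite{Don} gives $\ell^\infty$ and $\ell^1$ criteria for
expansiveness of algebraic semigroup actions. Einsiedler, Kapranov, and
Lind \cite{EKL} take the theorem as input and restate it using adelic
amoebas.

Section~\ref{sec:coordinates} expresses expansiveness in coordinates,
and Section~\ref{sec:annihilators} collects the algebra. We prove the
main result, Theorem~\ref{thm:main}, in Section~\ref{sec:half-spaces}.
Section~\ref{sec:cones}, which is not needed for it, extends the argument
to subspaces and cones. Only textbook results are used without proof.

\section{Expansiveness in coordinates}\label{sec:coordinates}

Let $R_d=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$, and write its elements as
$f=\sum_{\bk\in\zd}c_f(\bk)u^{\bk}$. Throughout, $M$ is a Noetherian
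$R_d$-module and $\ann(M)$ is its annihilator. With $\TT=\RR/\ZZ$, the
compact group $X_M=\operatorname{Hom}(M,\TT)$ carries the $\zd$-action
$(\aM^{\bn}x)(m)=x(u^{\bn}m)$. Fix a compatible translation-invariant
metric $\rho$ on $X_M$. For $F\subset\RR^d$ and $L>0$, let $F^L$ be the
set of points at Euclidean distance at most $L$ from $F$.

\begin{definition}
   The action $\aM$ is \textit{expansive along} $F$ if there are
   $\varepsilon,L>0$ such that $x=0$ is the only point with
   $\rho(\aM^{\bn}x,0)\le\varepsilon$ for all $\bn\in F^L\cap\zd$.
\end{definition}

For $\theta\in\TT$ let $|\theta|\in[0,\frac12]$ be its distance from $0$.
Choose generators $m_1,\dots,m_r$ of $M$, and measure the size of
$x\in X_M$ at $\bn\in\zd$ by
\[
   |x|_{\bn}=\max_{1\le i\le r}|x(u^{\bn}m_i)|.
\]
Since the $u^{\bn}m_i$ generate $M$ as a group, $x=0$ exactly when all
the $|x|_{\bn}$ vanish.

\begin{lemma}\label{lem:coordinates}
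   The action $\aM$ is expansive along $F$ if and only if there are
   $\varepsilon,L>0$ such that $x=0$ is the only point with
   $|x|_{\bn}\le\varepsilon$ for all $\bn\in F^L\cap\zd$.
\end{lemma}

\begin{proof}
   The ``if'' part holds because $|x|_{\bn}=|\aM^{\bn}x|_{\mathbf0}$ and
   $x\mapsto|x|_{\mathbf0}$ is continuous. For the converse, the sets
   $U_s=\{x:|x|_{\bn}\le1/s\text{ for }\|\bn\|\le s\}$, $s\ge1$, form a
   neighborhood base at $0$. If $|x|_{\bn}\le1/s$ on $F^{L+s}\cap\zd$,
   then $\aM^{\bn}x\in U_s$ for all $\bn\in F^L\cap\zd$.
\end{proof}

Relations in $M$ give inequalities between these sizes. Let $N\ge1$ be an
integer and suppose that $N-g\in\ann(M)$. Apply $x$ to the equation
$Nu^{\bn}m_i=\sum_{\bk}c_g(\bk)u^{\bn+\bk}m_i$. As $|N\theta|=N|\theta|$
for $|\theta|\le1/(2N)$, we obtain
\begin{equation}\label{eqn:relation}
   N|x|_{\bn}\le\sum_{\bk}|c_g(\bk)|\,|x|_{\bn+\bk}
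   \qquad\text{provided that } |x|_{\bn}\le\frac1{2N}.
\end{equation}
When $N=1$ the proviso is always satisfied.

\section{Annihilators and varieties}\label{sec:annihilators}

The \textit{variety} $\V(\fa)$ of an ideal $\fa\subset R_d$ is the set of
its common zeros in $(\CC^\times)^d$. Its image under
$\bz\mapsto\log|\bz|=(\log|z_1|,\dots,\log|z_d|)$ is the \textit{amoeba}
$\log|\V(\fa)|$. Let $\asc(M)$ be the set of associated primes of $M$,
that is, the primes that are annihilators of elements of $M$. We use two
facts from commutative algebra \cite[Corollary~4.7 and Theorem~3.1]{Eis}.

\begin{enumerate}
  \item[(A)] (\textit{Nakayama's lemma}.) If $P$ is a finitely generated
   module over a commutative ring and $I$ is an ideal with $IP=P$, then
   $(1-h)P=0$ for some $h\in I$.
  \item[(B)] The set $\asc(M)$ is finite, and the intersection of its
   members is the radical of $\ann(M)$.
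\end{enumerate}

It follows from (B) that
\begin{equation}\label{eqn:union}
   \V(\ann(M))=\bigcup_{\fp\in\asc(M)}\V(\fp).
\end{equation}

\begin{lemma}\label{lem:eigen}
   If $\bz\in\V(\ann(M))$, then there is a nonzero additive map
   $\psi\colon M\to\CC$ with $\psi(fm)=f(\bz)\psi(m)$ for all $f\in R_d$
   and $m\in M$.
\end{lemma}

\begin{proof}
   The prime $\fq=\{f:f(\bz)=0\}$ contains $\ann(M)$ and $M$ is finitely
   generated, so the localization $M_{\fq}$ is nonzero. By (A),
   $M_{\fq}/\fq M_{\fq}$ is a nonzero vector space over the residue field
   at $\fq$, and it is spanned by the image of $M$. Evaluation at $\bz$
   embeds this field in $\CC$. Compose $M\to M_{\fq}/\fq M_{\fq}$ with any
   nonzero linear functional.
\end{proof}

\section{Expansive half-spaces}\label{sec:half-spaces}

Fix a unit vector $\bv\in\RR^d$ and the half-space
$H=H_{\bv}=\{\by\in\RR^d:\by\cdot\bv\le0\}$. Let $R_H$ be the subring of
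$R_d$ spanned by the $u^{\bk}$ with $\bk\cdot\bv\le0$, and let $I_H$ be
the ideal of $R_H$ spanned by those with $\bk\cdot\bv<0$. A module is
\textit{$R_H$-Noetherian} if its $R_H$-submodules satisfy the ascending
chain condition.

We first turn each of the two conditions in the theorem into the
existence of relations to which \eqref{eqn:relation} applies. For the
Noetherian condition this goes back to Bieri and Strebel \cite{BS}; see
also \cite[Lemmas~4.3 and~4.4]{ELMW}.

\begin{lemma}\label{lem:noetherian}
   The following conditions on $M$ are equivalent.
   \begin{enumerate}
     \item[(a)] $M$ is $R_H$-Noetherian.
     \item[(b)] $M$ is finitely generated over $R_H$.
     \item[(c)] $1-h\in\ann(M)$ for some $h\in I_H$.
   \end{enumerate}
\end{lemma}

\begin{proof}
   Clearly (a) implies (b). Monomials act bijectively on $M$, so
   $I_HM=M$, and (b) implies (c) by (A). Given (c), each $f\in R_d$ acts
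   on $M$ in the same way as $fh^\ell$, which lies in $R_H$ for large
   $\ell$. So every $R_H$-submodule is an $R_d$-submodule, and (a)
   follows.
\end{proof}

For the variety condition, define for $\bxi\in\RR^d$ the submultiplicative
norm
\[
   \|g\|_{\bxi}=\sum_{\bk}|c_g(\bk)|\,e^{\bk\cdot\bxi}
\]
on the Laurent series for which this sum is finite. The next lemma is an
integral version of Purbhoo's Nullstellensatz for amoebas \cite{Pur}. The
rounding step in its proof is the one used by Chung and Li
\cite[Lemma~3.8]{CL}, and in an argument of Li recorded in
\cite[Theorem~2.1]{GSV}.

\begin{lemma}\label{lem:lopsided}
   Let $\fa$ be an ideal of $R_d$ and $\bxi\notin\log|\V(\fa)|$. Then
   there are an integer $N\ge1$ and $g\in R_d$ with $N-g\in\fa$ and
   $\|g\|_{\bxi}<N/2$.
\end{lemma}

\begin{proof}
   Generators $f_1,\dots,f_s$ of $\fa$ have no common zero on the torus
   $T=\{\bz:\log|\bz|=\bxi\}$. Hence the functions
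   $q_i=\overline{f_i}\big/\sum_l|f_l|^2$ are smooth on $T$, and
   $\sum_if_iq_i=1$ there. A smooth function on a torus has an absolutely
   convergent Fourier series, so $q_i$ is given on $T$ by a Laurent series
   with $\|q_i\|_{\bxi}<\infty$. Its coefficients are real because
   $q_i(\overline{\bz})=\overline{q_i(\bz)}$. Truncating these series and
   rounding the coefficients to rationals, we find $N\ge1$ and
   $p_i\in R_d$ with
   $\sum_i\|f_i\|_{\bxi}\,\|q_i-p_i/N\|_{\bxi}<\frac12$. Now take
   \[
      g=N-\sum_if_ip_i=N\sum_if_i\,(q_i-p_i/N).\qedhere
   \]
\end{proof}

We come to the maximum principle.

\begin{proposition}\label{prop:maximum}
   Suppose that $1-h\in\ann(M)$ for some $h\in I_H$, and that $\aM$ is not
   expansive along $H$. Then $t\bv\in\log|\V(\ann(M))|$ for some $t\ge0$.
\end{proposition}

\begin{proof}
   Put $\delta(\bn)=\dist(\bn,H)=\max\{\bn\cdot\bv,0\}$. Squaring the
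   inequality $\delta(\bn+\bk)\le|\delta(\bn)+\bk\cdot\bv|$ gives
   \begin{equation}\label{eqn:square}
      \delta(\bn+\bk)^2\le\delta(\bn)^2+2\delta(\bn)\,\bk\cdot\bv
      +\|\bk\|^2.
   \end{equation}

   By Lemma~\ref{lem:coordinates}, for each integer $j\ge1$ there is a
   nonzero $x_j\in X_M$ such that $|x_j|_{\bn}\le1/j$ whenever
   $\delta(\bn)\le j^2$. The function
   \[
      \bn\mapsto|x_j|_{\bn}\,e^{-\delta(\bn)^2/j}
   \]
   is bounded and not identically zero. Choose $\bn_j\in\zd$ where it is at
   least half its supremum, and put $a_j=|x_j|_{\bn_j}>0$ and
   $t_j=2\delta(\bn_j)/j\ge0$. This choice and \eqref{eqn:square} give
   \[
      |x_j|_{\bn_j+\bk}\le2a_j\exp\bigl(t_j\,\bk\cdot\bv+\|\bk\|^2/j\bigr)
      \qquad\text{for all }\bk\in\zd.
   \]
   Substitute this in \eqref{eqn:relation} and cancel $a_j$. We find that
   if $N\ge1$, $N-g\in\ann(M)$, and $a_j\le1/(2N)$, then
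   \begin{equation}\label{eqn:key}
      N\le2\sum_{\bk}|c_g(\bk)|
      \exp\bigl(t_j\,\bk\cdot\bv+\|\bk\|^2/j\bigr).
   \end{equation}

   First take $N=1$ and $g=h$, so that \eqref{eqn:key} holds for every
   $j$. Each of the finitely many $\bk$ in the sum has $\bk\cdot\bv<0$.
   Hence the $t_j$ are bounded, since otherwise the right side would tend
   to $0$ along a subsequence. For large $j$ we therefore have
   $\delta(\bn_j)=jt_j/2\le j^2$, and so $a_j\le1/j$.

   Now let $t\ge0$ be a limit point of the $t_j$, and let $N-g\in\ann(M)$
   with $N\ge1$ be arbitrary. Since $a_j\to0$, inequality \eqref{eqn:key}
   holds for all large $j$, and in the limit it gives
   $N\le2\|g\|_{t\bv}$. By Lemma~\ref{lem:lopsided},
   $t\bv\in\log|\V(\ann(M))|$.
\end{proof}

We can now prove \cite[Theorem~4.9]{ELMW}.

\begin{theorem}\label{thm:main}
   For a Noetherian $R_d$-module $M$ and a half-space $H$ with outward
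   unit normal $\bv$, the following are equivalent.
   \begin{enumerate}
     \item[(1)] $\aM$ is expansive along $H$.
     \item[(2)] For every $\fp\in\asc(M)$, the action $\alpha_{R_d/\fp}$ is
      expansive along $H$.
     \item[(3)] For every $\fp\in\asc(M)$, the module $R_d/\fp$ is
      $R_H$-Noetherian and $[0,\infty)\bv\cap\log|\V(\fp)|=\varnothing$.
   \end{enumerate}
\end{theorem}

\begin{proof}
   $(3)\Rightarrow(1)$: By Lemma~\ref{lem:noetherian}, each
   $\fp\in\asc(M)$ contains an element of $1+I_H$. A power of the product
   of these elements lies in $\ann(M)$ by (B), and it still lies in
   $1+I_H$. By \eqref{eqn:union}, the ray $[0,\infty)\bv$ misses
   $\log|\V(\ann(M))|$. Proposition~\ref{prop:maximum} now gives (1).

   $(1)\Rightarrow(3)$: Take $\varepsilon$ and $L$ from
   Lemma~\ref{lem:coordinates}. No nonzero character of $M$ vanishes on all
   the $u^{\bn}m_i$ with $\bn\in H^L\cap\zd$, so these elements generate
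   $M$ as a group. If $\bk\in\zd$ has $\bk\cdot\bv\ge L$, then
   $H^L\subset\bk+H$, and so $u^{\bk}m_1,\dots,u^{\bk}m_r$ generate $M$
   over $R_H$. By Lemma~\ref{lem:noetherian}, $\ann(M)$ meets $1+I_H$.
   Hence so does every $\fp\in\asc(M)$, and the same lemma shows that
   $R_d/\fp$ is $R_H$-Noetherian.

   Suppose that $\bz\in\V(\fp)\subset\V(\ann(M))$ has $\log|\bz|=t\bv$ with
   $t\ge0$. Take $\psi$ from Lemma~\ref{lem:eigen}, scaled so that $1$ is
   one of its values. For $0<c<1$, the reduction of $c\Re\psi$ mod~$1$ is a
   nonzero point $x\in X_M$, and
   \[
      |x|_{\bn}\le c\,|\bz^{\bn}|\max_i|\psi(m_i)|
      \le c\,e^{tL}\max_i|\psi(m_i)|
      \qquad\text{for }\bn\in H^L\cap\zd.
   \]
   For small $c$ this contradicts the choice of $\varepsilon$ and $L$.

   $(2)\Leftrightarrow(3)$: Apply the equivalence just proved to each
   $R_d/\fp$, whose only associated prime is $\fp$.
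\end{proof}

\begin{example}
   (\textit{The two kinds of relation}.) Let $d=2$, $\bv=(1,0)$, and
   $M=R_2/\langle u_1-2,u_2-3\rangle$. The relation $1-2u_1^{-1}$ keeps the
   slopes $t_j$ in Proposition~\ref{prop:maximum} bounded. The relation
   $3-u_2$ excludes every limiting slope $t$, since
   $\|u_2\|_{t\bv}=1<3/2$. So $\aM$ is expansive along $H$. Neither relation
   suffices alone: the amoeba of $\langle u_1-2\rangle$ meets the ray, and
   $\langle u_2-3\rangle$ contains no element of $1+I_H$.
\end{example}

\section{Subspaces and cones}\label{sec:cones}

The shape of $H$ entered Proposition~\ref{prop:maximum} through
\eqref{eqn:square}, and every closed convex cone $C\subset\RR^d$ satisfies
a similar inequality. The normal ray is replaced by the polar cone
\[
   C^\circ=\{\bxi\in\RR^d:\bxi\cdot\by\le0\text{ for all }\by\in C\}.
\]

\begin{theorem}\label{thm:cones}
   Let $M$ be a Noetherian $R_d$-module and $C$ be a nonempty closed convex
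   cone. Then $\aM$ is expansive along $C$ if and only if, for every
   $\fp\in\asc(M)$, the module $R_d/\fp$ is $R_H$-Noetherian for all
   half-spaces $H=H_{\bw}$ containing $C$, and
   $C^\circ\cap\log|\V(\fp)|=\varnothing$.
\end{theorem}

\begin{proof}
   If $\aM$ is expansive along $C$, then it is expansive along every
   $H\supset C$, and Theorem~\ref{thm:main} gives the Noetherian condition.
   If some $\bz\in\V(\fp)$ had $\log|\bz|\in C^\circ$, then $|\bz^{\bn}|$
   would be bounded on each $C^L$, and the points $c\Re\psi$ mod~$1$ would
   contradict expansiveness as before.

   Conversely, assume both conditions. As in Theorem~\ref{thm:main},
   $\ann(M)$ meets $1+I_H$ for every $H\supset C$, and $C^\circ$ misses
   $\log|\V(\ann(M))|$. Let $\pi(\bn)$ be the point of $C$ nearest to $\bn$,
   and put $\delta(\bn)=\|\bn-\pi(\bn)\|$. Since $\pi(\bn)+C\subset C$, we
   have $\bn-\pi(\bn)\in C^\circ$. Also
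   \[
      \delta(\bn+\bk)^2\le\|\bn+\bk-\pi(\bn)\|^2
      =\delta(\bn)^2+2\,\bk\cdot(\bn-\pi(\bn))+\|\bk\|^2.
   \]
   If $\aM$ is not expansive along $C$, choose $x_j$, $\bn_j$, and $a_j$ as
   in Proposition~\ref{prop:maximum}, using this $\delta$. Then
   \eqref{eqn:key} holds with $t_j\bv$ replaced by
   $\bxi_j=2(\bn_j-\pi(\bn_j))/j\in C^\circ$.

   Suppose that $\|\bxi_j\|\to\infty$ along a subsequence. We may assume
   that $\bxi_j/\|\bxi_j\|\to\bw\in C^\circ$ along it. Then
   $H=H_{\bw}$ contains $C$, so $1-h\in\ann(M)$ for some $h\in I_H$. But
   $\bk\cdot\bxi_j\to-\infty$ whenever $c_h(\bk)\ne0$, which contradicts
   \eqref{eqn:key}. Thus the $\bxi_j$ are bounded. Again
   $\delta(\bn_j)\le j^2$ for large $j$, so $a_j\to0$. By \eqref{eqn:key}
   and Lemma~\ref{lem:lopsided}, any limit point of the $\bxi_j$ lies in
   $C^\circ\cap\log|\V(\ann(M))|$, a contradiction.
\end{proof}

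\begin{remark}
   For $C=\RR^d$ we have $C^\circ=\{\mathbf0\}$, and
   Theorem~\ref{thm:cones} is Schmidt's criterion \cite[Theorem~6.5]{Sch}
   for Noetherian modules. For a subspace $C$ we have $C^\circ=C^\perp$, and
   it is \cite[Theorem~8.4]{ELMW}. The proof given there relies on
   \cite[Theorem~3.6]{BL}, which is not needed here.
\end{remark}

\end{document}
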